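\documentclass{PoS}
\usepackage{amsmath,slashed}
\newcommand{\zb}{\bar z}
\newcommand{\ub}{\bar u}
\newcommand{\eb}{\bar\epsilon}
\newcommand{\ns}{\slashed n}
\newcommand{\es}{\slashed e}
\newcommand{\As}{\slashed A}
\newcommand{\cK}{{\cal K}}

\title{Wigner Distributions and Orbital Angular Momentum in an Arbitrary Target at Next-to-Leading Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\ShortTitle{Wigner Distributions at Next-to-Leading Order}

\abstract{We calculate the one-loop short-distance expansion of the quark and gluon Wigner distributions that carry orbital angular momentum, for any spin-1/2 target. Gauge links, the soft factor and all quark-gluon-quark and three-gluon terms are included. This gives the next-to-leading-order relation between Wigner distributions and the $\overline{\rm MS}$ orbital angular momenta. After integration over $x$, the finite three-parton terms reduce to a multiple of the difference between kinetic and canonical orbital angular momentum. The same expansion gives the one-loop matching of the gluon Sivers function.}

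\begin{document}

\section{Introduction}

Wigner distributions \cite{ji} describe partons jointly in transverse position and momentum. They therefore give access to orbital angular momentum (OAM), the least known part of the nucleon spin. Two definitions of OAM are in use, the canonical one, $l$ \cite{jm}, and the kinetic one, $L$ \cite{ji1}. For a staple-shaped gauge link, the canonical OAM of a parton $a$ is a moment of the generalized transverse momentum dependent distribution (GTMD) $F_{14}$ \cite{metz,lorce}:
\begin{equation}\label{tree}
l_a(x)=-\int d^2k\,\frac{k^2}{M^2}\,F^a_{14}(x,k).
\end{equation}
As a relation between renormalized quantities, this holds only at tree level. The integral diverges, and $F_{14}$ contains a soft factor and a rapidity scale \cite{soft} that are absent from $l_a$.

The $O(\alpha_s)$ Wigner distributions of a quark dressed with a gluon were obtained, with unit gauge link, by Mukherjee, Nair and Ojha \cite{source,mno}. Kanazawa et al.\ \cite{kan} treated the same target. They also calculated the large-$k$ tail of $F_{14}$ with the transverse momentum of the parent parton set to zero, which removes the OAM of that parton. Bertone et al.\ \cite{bertone} gave the one-loop matching of all leading-twist GTMDs onto twist-two distributions. The term linear in the momentum transfer that enters Eq.~(\ref{tree}) is of twist three and lies outside that calculation. The scale dependence of $l_a(x)$ was studied in \cite{jth,hs,hatyao}.

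For forward quark distributions, twist-three matching is known at one loop \cite{stv,rein}, and at two loops for the Sivers function \cite{two}. For forward gluon distributions the three-parton terms are known at tree level \cite{alvaro}.

Here we derive the complete one-loop form of Eq.~(\ref{tree}), for quarks and gluons in any spin-1/2 target. The result is Eq.~(\ref{main}), with the kernels (\ref{K2}) and (\ref{K3})--(\ref{Hk}). Its integrals over $x$ are Eqs.~(\ref{mq}) and (\ref{mg}). We use the background-field method \cite{bb,stv} and a light-front operator basis like that of \cite{zyl}. We neglect quark masses and make the usual assumption that correlators of field strengths are smooth where a momentum fraction vanishes.

\section{Wigner distributions at small transverse separation}

We set $P^+=1$ and take the momentum transfer $\Delta$ to be transverse. The index $f$ runs over quarks and antiquarks, and $a,b$ include the gluon. The good quark component $\chi$ is normalized by $\bar\psi\gamma^+\psi=\chi^\dagger\chi$. With $y=(y^+=0,y^-,r)$, the correlators are
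\begin{align}
W_f(x,r,\Delta)&=\int\frac{dy^-}{4\pi}e^{ixy^-}\langle\tfrac\Delta2|\chi_f^\dagger(-\tfrac y2)\chi_f(\tfrac y2)|-\tfrac\Delta2\rangle,\nonumber\\
W_g(x,r,\Delta)&=\int\frac{dy^-}{2\pi x}e^{ixy^-}\langle\tfrac\Delta2|F^{+j}(-\tfrac y2)F^{+j}(\tfrac y2)|-\tfrac\Delta2\rangle .
\end{align}
Each field carries a light-like Wilson line in its own representation, both lines running to the same infinity. The soft factor and the scales $\mu,\zeta$ are those of \cite{soft,esv}. The Wigner distributions are the Fourier transforms in $r$ and $\Delta$.

The part odd in the target helicity gives $\rho_{LU}$. In $k$ space it equals $i(k\times\Delta)F_{14}/M^2$, so that
\begin{equation}\label{def}
W^{LU}_a=\tfrac12(r\times\Delta)\,\Lambda_a(x,r)+O(\Delta^2),\qquad
\Lambda_a=-\int d^2k\,\frac{k^2}{M^2}\frac{2J_1(kr)}{kr}F^a_{14}.
\end{equation}
Thus $\Lambda_a$ is the finite, Bessel-weighted \cite{bessel} version of the right side of Eq.~(\ref{tree}).

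We next define the collinear distributions. There are $D=2-2\epsilon$ transverse dimensions, with $\{\sigma^i,\sigma^j\}=2\delta^{ij}$, ${\rm tr}\,1=2$ and $\As=\sigma\cdot A$. We use $A^+=0$, with $A^i$ vanishing at the end of the staple, and expand each field as $\phi(x^-)=\int d\xi\,e^{-i\xi x^-}\phi(\xi)$. A factor $2\delta(\sum\xi)$ is removed from all matrix elements. For a transverse vector operator and target helicity $+\frac12$, the average of $b\times O$ over the impact parameter $b$ is
\[
\langle O^i\rangle_L=-i\epsilon^{ji}\frac{\partial}{\partial\Delta^j}\langle O^i\rangle\Big|_{\Delta=0}.
\]
With $p$ the mean transverse momentum of the two fields,
\begin{align}\label{ldef}
l_f(x)&=\langle\chi_f^\dagger\,p^i\chi_f\rangle_L,\qquad
l_g(x)=2x\langle A^{j\dagger}p^iA^j\rangle_L,\nonumber\\
l_T(x)&=x\langle A^{i\dagger}p^jA^j+A^{j\dagger}p^jA^i\rangle_L-l_g(x)/D .
\end{align}
The first two are the canonical OAM distributions \cite{hs,hatyos}. The third involves linearly polarized gluons. The three-parton correlators are
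\begin{align}
Y^f_+(x_1,x_2)&=g\langle\chi_f^\dagger(x_1)\,\sigma^i\As(x_1-x_2)\,\chi_f(x_2)\rangle_L,\nonumber\\
Y^f_-(x_1,x_2)&=g\langle\chi_f^\dagger(x_1)\,\As(x_1-x_2)\sigma^i\,\chi_f(x_2)\rangle_L,\\
G^a_m(X,u)&=2Xg\,\langle{\rm Tr}_a[A_3A_1A_2]_m\rangle_L,\qquad m=1,2,3.\nonumber
\end{align}
Here $A_1=A(uX)$, $A_2=A(\ub X)$, $A_3=A(-X)$, and $\ub=1-u$. In $G_m$ the field $A_m$ carries the index $i$ and the other two are contracted. The color trace is taken in the representation of $a$. All collinear operators are renormalized in the $\overline{\rm MS}$ scheme.

To expand in $r$, split the fields into a slowly varying background and a fluctuation with transverse momentum $k\sim1/r$. Contractions on one side of the operator are scaleless. The contraction between the two sides is a sum over the modes of one spectator parton. If the background supplies plus momentum $X$, the spectator has $\zb X$, where $z=x/X$ and $\zb=1-z$.

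Expand the mode function of the field, including its Wilson line, as $g(V_1/|k|+V_2/k^2+\dots)$. By dimensional analysis and longitudinal boost invariance, $V_1$ contains one background field. Likewise $V_2$ contains either two fields or one transverse derivative of a field. In units $X=1$, and up to the $\overline{\rm MS}$ scale factor,
\begin{equation}\label{modes}
\delta W_a(x,k)=\frac{\alpha_s}{2\pi^2k^2}\int_x^1\frac{dz}z\sum\nu\,\Big\langle\Big|V_1+\frac{V_2}{|k|}\Big|^2\Big\rangle .
\end{equation}
The sum is over channels and spectator states. The normalization of the modes gives $\nu=1/(2\zb)$, $1$, $2z$ and $z/\zb$ for $q\to q$, $g\to q$, $q\to g$ and $g\to g$, respectively.

By rotational invariance, only the first angular harmonic in $k$ contributes to $\Lambda_a$. We write it as $(\alpha_s/\pi^2)\,k^i\cK_a^i/k^4$ and set
\[
\cK_a=\langle\cK_a^i\rangle_L=\cK_a^{(0)}+\epsilon\,\cK_a^{(1)}+O(\epsilon^2).
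\]
Since $2k^i/k^4=-\partial k^{-2}/\partial k^i$, its Fourier transform adds to $\Lambda_a$ the term
\begin{equation}
\frac{\alpha_s}{2\pi}\,\Gamma(-\epsilon)\Big(\frac{\mu^2r^2e^{\gamma_E}}4\Big)^{\epsilon}\cK_a
=-\frac{\alpha_s}{2\pi}\Big(\frac1\epsilon+\lambda\Big)\cK_a+O(\epsilon),\qquad
\lambda=\ln\frac{\mu^2r^2e^{2\gamma_E}}4 .
\end{equation}
The pole is absorbed in $l_a(x,\mu)$.

We show below that the only rapidity divergence is the term $2C_a/\zb$ multiplying $l_a$, with $C_f=C_F$ and $C_g=C_A$. It is the divergence of the unpolarized forward distribution, boosted to transverse momentum $p$. We can therefore use the known one-loop result \cite{esv} for its combination with the soft factor and the ultraviolet counterterm. This replaces $1/\zb$ by $1/(1-z)_+$ and supplies the square bracket in
\begin{equation}\label{main}
\boxed{\;\Lambda_a(x,r;\mu,\zeta)=\Big[1+\frac{\alpha_sC_a}{4\pi}\Big(-\lambda^2+2\lambda\ln\frac{\mu^2}\zeta-\frac{\pi^2}6\Big)\Big]l_a
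-\frac{\alpha_s}{2\pi}\Big(\lambda\,\cK^{(0)}_a+\cK^{(1)}_a\Big).\;}
\end{equation}
Corrections are of order $\alpha_s^2$ or $r^2$. Transforming back gives the complete $O(\alpha_s)$ tail,
\begin{equation}\label{tail}
F^a_{14}\simeq-\frac{\alpha_sM^2}{2\pi^2k^4}\Big[\cK_a^{(0)}+C_a\Big(1+\ln\frac\zeta{k^2}\Big)l_a\Big].
\end{equation}
It remains to calculate the two- and three-parton parts of $\cK_a=\cK_a^{[2]}+\cK_a^{[3]}$.

\section{Two-parton contributions}

The background parton enters with transverse momentum $p-\Delta/2$ and leaves with $p+\Delta/2$. By transverse boost invariance, the two amplitudes depend only on
\[
\kappa=k-zp-\zb\Delta/2,\qquad \kappa'=k-zp+\zb\Delta/2 .
\]
They are the light-front splitting wave functions $V(\kappa)/\kappa^2$. With spectator spinor $v$, or polarization $e$ and color $c$, and with $\beta=2\zb/z$,
\begin{align}\label{V1}
q\to q:&\quad(2\kappa\cdot e-\zb\,\es\slashed\kappa)\,t^c\chi,&
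g\to q:&\quad(\As\slashed\kappa-2\zb\,\kappa\cdot A)\,v,\nonumber\\
q\to g:&\quad\tfrac12v^\dagger(\slashed\kappa\sigma^j+\beta\kappa^j)\,t^b\chi,&
g\to g:&\quad2\zb\,U(\kappa,A)\,e,
\end{align}
where $U(\kappa,A)=-(\kappa\cdot A)\,1+\kappa A^T/z+A\kappa^T/\zb$ is a matrix in the transverse indices.

The sum over spectator states gives
\[
\nu\sum V^\dagger(\kappa')V(\kappa)=P_{ab}\,\kappa'\cdot\kappa+i\,\omega_{ab}\,h\,\kappa'\times\kappa ,
\]
where $h=\pm1$ is the sign of the parent helicity. For a gluon parent there is also a term $c_a\kappa'^j\kappa^l$, contracted with the symmetric traceless part of $A^{j\dagger}A^l$. With $N(z)=1+z^2-\epsilon\zb^2$,
\begin{align}
P_{qq}&=C_FN(z)/\zb,&\omega_{qq}&=-C_F(1+z+\epsilon\zb),\nonumber\\
P_{gq}&=C_FN(\zb)/z,&\omega_{gq}&=-C_F(1+\zb+\epsilon z),\nonumber\\
P_{qg}&=T_F(1-4z\zb/D),&\omega_{qg}&=T_F(1-2z\zb),&c_q&=-4T_Fz\zb,\\
P_{gg}&=2C_A(z/\zb+\zb/z+z\zb),&\omega_{gg}&=C_A(Dz\zb-4),&c_g&=2DC_Az\zb .\nonumber
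\end{align}

We divide by $\kappa^2\kappa'^2$ and expand to first order in $p$ and $\Delta$. The symmetric terms are even in $\Delta$, while $\kappa'\times\kappa\simeq\zb\,\Delta\times k$. The first harmonic in $n=k/|k|$ is extracted with the angular averages
\begin{equation}\label{avg}
D\,\overline{n^in^j}=\delta^{ij},\qquad
D\,\overline{n^in^jn^ln^m}=\frac{\delta^{ij}\delta^{lm}+\delta^{il}\delta^{jm}+\delta^{im}\delta^{jl}}{D+2}.
\end{equation}
Let $h_b(x)$ be the helicity distributions and $K\otimes F=\int_x^1(dz/z)K(z)F(x/z)$. Then
\begin{equation}\label{K2}
\cK_a^{[2]}=\sum_b\big[(zP_{ab})\otimes l_b+(\zb\,\omega_{ab})\otimes h_b\big]+\frac\epsilon{2-\epsilon}\,(zc_a)\otimes l_T .
\end{equation}
At $\epsilon=0$ these are the real-emission kernels of \cite{hs}. The last term is absent from the evolution and from the tail, but it contributes to Eq.~(\ref{main}).

\section{Three-parton contributions}

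These terms are already of twist three, so the background may be taken to depend on $x^-$ only. We set $g=|k|=X=1$ and $s=-\zb$.

With $\pi=p+A$, the Dirac equation reads $2\pi^-\chi=\slashed\pi\eta$ and $\pi^+\eta=\slashed\pi\chi$. The color currents are
\[
J^+=\chi^\dagger t\chi,\qquad J^j=\tfrac12(\chi^\dagger\sigma^jt\eta+\eta^\dagger\sigma^jt\chi),\qquad J^-=\tfrac12\eta^\dagger t\eta .
\]
The constrained background fields are of second order. At total momentum $1$ they are
\begin{equation}\label{con}
\eta=\As\chi,\qquad A^-=(\ub-u)A_1\cdot A_2-J^+ .
\end{equation}
Integration over $u$ is understood, and color matrices are always ordered as $A_1A_2$.

Let $\Pi=p+\hat A$ be $\pi$ in the adjoint representation. In the gauge $\Pi_\mu a^\mu=0$, the gluon fluctuation obeys $\Pi^2a^\nu-2[\Pi^\mu,\Pi^\nu]a_\mu=\delta J^\nu$. A spectator mode has conserved $2p^-=1/s$, and $p^+=s$ at zeroth order. Through second order in the background, the linearized equations are
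\begin{align}\label{lin}
(p^+-s)\,\delta\eta&=s\,(2n\cdot A+\As\As-2sA^-)\,\delta\eta+\slashed a\chi-s\,\slashed a\ns\eta,\nonumber\\
\delta\chi&=s\,[(1-2sA^-)(\ns+\As)\,\delta\eta+\slashed a\eta],\nonumber\\
(p^+-s)\,a^j&=s\,[(2n\cdot\hat A+\hat A\cdot\hat A-\{p^+,\hat A^-\})a^j-2[\hat A^i,\hat A^j]a^i+\delta J^j],\\
(p^+-s)\,a^-&=s\,\delta J^-,\qquad a^+=2s\,[(1-2s\hat A^-)(n+\hat A)\cdot a-p^+a^-].\nonumber
\end{align}
The Wilson line acts as the gauge transformation with parameter $\theta=a^+/p^+$. The amplitudes are therefore $\delta\chi+\theta\chi$ and $a^j-(n+\hat A)^j\theta$. We choose modes that are plane waves at the end of the staple. Then all the denominators $u$, $\ub$, $s+\ub=z-u$ and $s+u=u-\zb$ carry the same $i0$.

We iterate Eq.~(\ref{lin}) twice, starting from $a^j=e^jt^c$ for a gluon spectator and from $\delta\eta=v/s$ for an antiquark spectator. Write $A_n=n\cdot A$, $B=1+\beta nn^T$ and $R=1-2nn^T$.

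(i) For $q\to q$, with background $\chi(u)$ and $A(\ub)$,
\begin{align}
V_1&=(s\ns\es+2n\cdot e)\,t^c\chi,\nonumber\\
V_2&=\Big\{2s^2\ns\es\Big(\frac{A_nt^c}u+\frac{[A_n,t^c]}\ub\Big)+s(\es-s\ns\es\ns)\,t^c\As+\frac su\As\es\,t^c\nonumber\\
&\qquad+\frac{2s}{z-u}\Big[A\cdot e+\frac{2s}\ub(n\cdot e)A_n,\,t^c\Big]\Big\}\chi .
\end{align}

(ii) For $g\to q$, the background is either $A_1A_2$ or $\chi(u)$ with $\chi^\dagger(-\ub)$:
\begin{align}
V_1&=(\As+2sA_n\ns)\,v,\nonumber\\
V_2&=\Big\{\ns\Big(\frac{4s^2}\ub A_{1n}A_{2n}+s\As_1\As_2-2szA^-\Big)+\frac{2s}\ub\As_1A_{2n}\Big\}v\nonumber\\
&\qquad+\frac s{2\ub}\Big(\ns\sigma^j+\frac{2n^j}{z-u}\Big)t^b\chi\;(\chi^\dagger\sigma^jt^bv).
\end{align}

(iii) For $\bar q\to g$, with background $\chi^\dagger(-u)$ and $A(\ub)$,
\begin{align}
V_1&=\tfrac12\chi^\dagger(B\sigma)^jt^bv,\nonumber\\
V_2&=\tfrac12\chi^\dagger\Big\{sB^{jl}\Big(\frac{2\sigma^l[t^b,A_n]}u+\frac{2\sigma^lt^bA_n}\ub-\As\sigma^l\ns\,t^b\Big)\nonumber\\
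&\qquad+\beta n^j\Big(\frac{[t^b,\As]}u+z\As t^b\Big)-\frac{2s\,\ns\,[t^b,A^j]}{u(u-\zb)}\Big\}v .
\end{align}
Expressing $V_1^\dagger V_2$ through the antiquark field $\chi_{\bar q}$ reverses the order of the $\sigma$ matrices and the sign of $A$.

(iv) For $g\to g$ we relabel $e\to Re$ and write the amplitudes as matrices acting on $e$, with $A$ in the adjoint representation. Then $V_1=2\zb\,U(n,A)$. With $Z=A_{1n}A_2+(u/\ub)A_1A_{2n}$,
\begin{align}
\frac{V_2}s&=\Big(\frac{4s}\ub A_{1n}A_{2n}+A_1\cdot A_2-(z-\zb)A^-\Big)1+\frac2z(A^--A_1\cdot A_2)\,nn^T\nonumber\\
&\quad+2\Big(1-\frac1{z-u}\Big)A_1A_2^T-2A_2A_1^T+2\beta\,nZ^T+4Zn^T\nonumber\\
&\quad+\frac1{2u}\sum_f\chi_f^\dagger(-\ub)\,(B\sigma)(R\sigma)^T\,t^bt^c\chi_f(u).
\end{align}
The remaining channels follow by charge conjugation.

By Eq.~(\ref{modes}), the integrand of $\cK^i$ is the Hermitian part of $\nu D\,\overline{n^i\sum V_1^\dagger V_2}$. To evaluate it we use Eqs.~(\ref{avg}) and (\ref{con}), together with
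\[
\sigma^j\ns\sigma^j=(2-D)\ns,\qquad \sigma^j\ns\As\sigma^j=2\As\ns+(D-2)\ns\As,\qquad t^cAt^c=C_XA,
\]
where $C_X=C_F-C_A/2$. Between quark fields, $\ns\As\to Y_+$ and $\As\ns\to Y_-$. The last term of (ii) changes sign when the quark fields are reordered. The last term of (iv) has color factor $-C_A/2$. In (iv) we also use, for any two vectors $e_1,e_2$,
\[
e_1^TU(n,A_3)\,e_2=-A_{3n}\,e_1\cdot e_2+\frac{(n\cdot e_1)(A_3\cdot e_2)}z+\frac{(A_3\cdot e_1)(n\cdot e_2)}\zb .
\]

Restoring $X=x/z$, we obtain
\begin{align}\label{K3}
\cK_f^{[3]}&={\rm Re}\int_x^1\frac{dz}z\,X\!\int du\,\Big\{\sum_\pm\big[K^{qq}_\pm Y^f_\pm(X,uX)+K^{qg}_\pm Y^f_\pm(-\ub X,uX)\big]\nonumber\\
&\hspace{22mm}-T_Fz\zb(z-\zb)\sum_{f',\pm}Y^{f'}_\pm(-\ub X,uX)+\sum_mH^q_mG^f_m\Big\},\\
\cK_g^{[3]}&={\rm Re}\int_x^1\frac{dz}z\,X\!\int du\,\Big\{\sum_{f,\pm}\big[K^{gq}_\pm Y^f_\pm(X,uX)+K^{gg}_\pm Y^f_\pm(-\ub X,uX)\big]+\sum_mH^g_mG^g_m\Big\}.\nonumber
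\end{align}
The $u$ integrals run over the real line. With $\eb=1-\epsilon$, the quark-gluon-quark kernels are
\begin{align}\label{Kk}
K^{qq}_+&=-C_F(1+\eb z\zb)+C_X\frac{\eb z\zb}u+\frac{C_A}2\Big[\frac{N(z)}\ub-\frac z{z-u}\Big],\nonumber\\
K^{qq}_-&=-C_X\frac{z^2-\epsilon\zb^2}u+\frac{C_A}2\Big[\frac{N(z)}\ub-\frac1{z-u}\Big],\nonumber\\
K^{qg}_+&=C_X\frac\zb\ub\Big[1-\eb\zb+\frac z{z-u}\Big],\qquad
K^{qg}_-=-C_X\frac\zb\ub\Big[\epsilon+\eb\zb+\frac\zb{z-u}\Big],\nonumber\\
K^{gq}_+&=-C_F\zb\Big(\frac2z-\eb z\Big)+C_X\frac{\zb N(\zb)}{z\ub}+\frac{C_A}2\Big[\frac\zb{u-\zb}-\frac{\eb z\zb}u\Big],\\
K^{gq}_-&=C_X\frac{\zb N(\zb)}{z\ub}+\frac{C_A}2\Big[\frac1{u-\zb}-\frac Qu\Big],\nonumber\\
K^{gg}_+&=\frac{C_A}2\Big[E-\frac{\eb z\zb}u\Big],\qquad K^{gg}_-=\frac{C_A}2\Big[E-\frac Qu\Big],\nonumber
\end{align}
where
\[
Q=1+\frac{2\zb^2}z+\eb z\zb,\qquad E=\frac{2(1-z\zb)}z-(z-\zb)(1-Dz\zb).
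\]
With $H_0=8z\zb^2/[(D+2)\ub]$, the three-gluon kernels are
\begin{align}\label{Hk}
H^q_1&=H_0-\zb,\qquad H^q_2=H_0+\zb-\frac{2\zb}\ub,\qquad H^q_3=H_0-\zb(z-\zb)[1-2z(\ub-u)],\nonumber\\
H^g_1&=-\eb H_0+2(z-\zb)+\frac{2\zb}{z-u}-\frac{4(z^2+\zb^2)}z,\nonumber\\
H^g_2&=-\eb H_0-2(z-\zb)+\frac{2z}{z-u}-\frac{4u(z^2+\zb^2)}{\ub z},\\
H^g_3&=-\eb H_0-[1-(z-\zb)(\ub-u)](1-Dz\zb)+\frac{4u(1-z\zb)}z-\frac{2z\zb}{z-u}.\nonumber
\end{align}

None of these kernels contains $1/\zb$. The poles in $u$ that merge as $z\to1$ lie on the same side of the contour, so there is no pinch. Hence the three-parton terms have no rapidity divergence. This completes the derivation of Eq.~(\ref{main}).

For OAM the poles are simply principal values. Indeed, by parity and time reversal, $Y_\pm$ and $G_m$ are real at nonzero gluon momenta \cite{hatyos}. A field $A(\xi)\propto iF^{+i}(\xi)/\xi$ has a pole at $\xi=0$. In each structure for which the kernel has a further $1/\xi$, the residue is the expectation value of an anti-Hermitian operator. Being real, it vanishes. Only simple poles remain, and their $\delta$-function parts drop out of Eq.~(\ref{K3}). The result is thus the same for future- and past-pointing staples.

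\section{Orbital angular momentum of quarks and gluons at one loop}

We now integrate over $0<x<1$, assuming that the moments converge. A quantity written without the argument $x$ denotes its integral, and the label $q$ includes the antiquark. The integrals of $h_a$ are $\Delta q$ and $\Delta g$.

Hermiticity and charge conjugation give
\[
Y_-(x_1,x_2)=Y_+(x_2,x_1),\qquad Y^{\bar f}_\pm(x_1,x_2)=Y^f_\pm(-x_1,-x_2).
\]
Each flavor therefore has one independent function, the quark correlator $Y_+$. Since the kinetic momentum is $p+gA$,
\begin{equation}\label{pot}
\int dx_1dx_2\,Y_+(x_1,x_2)=L_q-l_q .
\end{equation}
Using $X\,dX\,du=dx_1dx_2$, the $Y$ terms in $\int dx\,\cK_q$ become $\int dx_1dx_2\,w_q(x_2/x_1)\,Y_+$, with
\begin{equation}\label{w}
w_q(u)=\int_0^1dz\,\Big[K^{qq}_+(z,u)+K^{qq}_-\Big(z,\frac1u\Big)+K^{qg}_+\Big(z,-\frac u\ub\Big)+K^{qg}_-\Big(z,\frac1\ub\Big)\Big].
\end{equation}
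The $T_F$ term in Eq.~(\ref{K3}) integrates to zero. The weight $w_g$ is formed in the same way from $K^{gq}$ and $K^{gg}$.

The coefficients of $\epsilon$ in $\int_0^1dz\,K(z,u)$ are
\[
\begin{array}{c|cccc}
&qq&qg&gq&gg\\ \hline
+&\frac{C_F}6-\frac{C_X}{6u}-\frac{C_A}{6\ub}&\frac{C_X}{3\ub}&-\frac{C_F}6-\frac{C_X}{6\ub}+\frac{C_A}{12u}&\frac{C_A}{12u}\\[1mm]
-&\frac{C_X}{3u}-\frac{C_A}{6\ub}&-\frac{C_X}{6\ub}&-\frac{C_X}{6\ub}+\frac{C_A}{12u}&\frac{C_A}{12u}
\end{array}
\]
On inserting them in Eq.~(\ref{w}), all dependence on $u$ cancels:
\begin{equation}
w_q^{(1)}=-w_g^{(1)}=\frac{C_F}3-\frac{C_A}4 .
\end{equation}
These terms are therefore proportional to Eq.~(\ref{pot}).

Among the three-gluon terms, only $H_0$ and $\eb H_0$ still depend on $\epsilon$ after the $z$ integration. They multiply $G_1+G_2+G_3$. For gluons, and for quarks plus antiquarks, the color tensor is $f^{abc}$. The three-gluon matrix element is then totally antisymmetric in the momenta $\xi_1,\xi_2,\xi_3$. By Hermiticity it is also odd under their common reversal, so its weight $\xi_3^2/\xi_2$ extends to both signs of $\xi_3$. Antisymmetrizing this weight gives
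\[
\frac{\xi_1^2-\xi_2^2}{\xi_3}+\frac{\xi_2^2-\xi_3^2}{\xi_1}+\frac{\xi_3^2-\xi_1^2}{\xi_2}=0,
\]
because $\xi_1+\xi_2+\xi_3=0$. The three-gluon terms thus drop out.

We add the moments of Eq.~(\ref{K2}) and choose $\mu^2=\zeta=4e^{-2\gamma_E}/r^2$, so that $\lambda=0$. The OAM carried by the Wigner distributions is then
\begin{align}
\Lambda_q&=l_q+\frac{\alpha_s}{2\pi}\Big[C_F\Big(\frac16-\frac{\pi^2}{12}\Big)l_q+\frac{C_F}3\Delta q+\frac{T_F}3(l_g+l_T)+\Big(\frac{C_A}4-\frac{C_F}3\Big)(L_q-l_q)\Big],\label{mq}\\
\Lambda_g&=l_g+\frac{\alpha_s}{2\pi}\Big[-\frac{\pi^2C_A}{12}\,l_g+\frac{C_A}6(\Delta g-l_T)\nonumber\\
&\hspace{24mm}+\sum_q\Big\{\frac{C_F}3\,l_q+\frac{C_F}6\Delta q-\Big(\frac{C_A}4-\frac{C_F}3\Big)(L_q-l_q)\Big\}\Big].\label{mg}
\end{align}
For three colors $C_A/4-C_F/3=11/36$. The kinetic OAM cancels in $\sum_q\Lambda_q+\Lambda_g$.

Here $l_q$ is minimally subtracted. Its partner in the spin sum rule is the helicity before the finite axial renormalization $Z_5=1-\alpha_sC_F/\pi$ \cite{larin}. If one applies $Z_5$ and keeps $l_q+\frac12\Delta q$ fixed, the coefficient of $\Delta q$ in Eq.~(\ref{mq}) becomes $-2C_F/3$.

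\section{Checks and the Sivers functions}

{\it Dressed quark.} At lowest order a quark target has $h_q=\delta(1-x)$, and all other distributions vanish. Eq.~(\ref{tail}) then reproduces the large-$k$ limit of the model result \cite{mno,kan},
\[
F^q_{14}=\frac{\alpha_sC_F}{2\pi^2}\,\frac{m^2(1-x^2)}{(k^2+\bar x^2m^2)^2},\qquad \bar x=1-x .
\]
The same integrand in $D$ dimensions gives $l_q(x)=(\alpha_s/2\pi)\,\bar x\,[\omega_{qq}^{(0)}\ln(\mu^2/\bar x^2m^2)+\omega_{qq}^{(1)}]$. Eq.~(\ref{def}) gives $\Lambda_q(x,r)=-(\alpha_sC_F/\pi)(1-x^2)K_0(\bar xmr)$. At small $r$ their difference is that of Eq.~(\ref{main}), including the constant.

{\it Gauge invariance.} A constant background $A^i$ can only change $\kappa$ into $k+A_{\rm active}-z(p+A_{\rm parent})$, where the labels indicate the color charge on which $A$ acts. In Eq.~(\ref{K3}), a pole $\varphi(z)/\ub$ then combines with its Hermitian conjugate into $-z\varphi'/2$ for a quark parent, and into $(\varphi-z\varphi')/2$ for a gluon parent. For $z<1$ this gives
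\[
K^{qq}_++K^{qq}_-\to(zC_F-C_X)\frac{N(z)}\zb,\qquad
K^{gq}_++K^{gq}_-\to\Big(zC_F-\frac{C_A}2\Big)\frac{N(\zb)}z .
\]
Similarly, $H^q$ reproduces the $p$-dependent part of Eq.~(\ref{K2}) with $zp$ replaced by $-\zb A_1$ at $u=0$ and by $-zA_2$ at $u=1$. The two limits of $H^g$ combine into $(z-\zb)A_1$. These are the required shifts, for every $D$.

{\it Conservation of angular momentum.} The two hard partons have opposite $k$, so the three-parton terms must cancel in $\sum_a\int dx\,\cK_a$. We saw this above at order $\epsilon$. At order $\epsilon^0$, Eq.~(\ref{w}) gives
\begin{equation}
w_q^{(0)}=\frac23C_F-\frac34C_A+2C_X\frac u\ub\ln|u|+\frac{C_A}2\big[u\ln|u|-(1+u)\ln|\ub|\big].
\end{equation}
For the gluon we impose $x>\delta$, so that $\int dz/z=\ln(X/\delta)$ in each term. The cutoff cancels among the four terms, and $w_g^{(0)}=-w_q^{(0)}$. The integrals of $H^q$ and of $H^g$ each vanish after the sum over permutations of the three gluons.

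{\it Quark Sivers function.} Our expansion is an operator identity. It therefore also applies at $\Delta=0$ to a transversely polarized target, where the coefficient $s_a(x,r)$ of $ir^i$ is proportional to the Sivers function. Let $S_a$ and $S_T$ be the corresponding matrix elements of the operators in Eq.~(\ref{ldef}).

The three-parton correlators are now imaginary at nonzero gluon momenta, so only the $\delta$-function parts of the poles survive. For example,
\[
\tfrac12(Y_++Y_-)=\frac i\pi\,\frac{T(x_1,x_2)}{x_1-x_2+i0},
\]
where $T$ is the Qiu--Sterman function up to normalization. The mean kinetic momentum vanishes by time reversal, so $S_f(x)=-T(x,x)$. The soft-quark poles cancel between $K^{qq}$ and $K^{qg}$, and between $K^{gq}$ and $K^{gg}$. The terms containing $T$ in $-\cK_f^{(0)}$ are
\[
P_{qq}\otimes T-N_cT(x,x)+\int_x^1\frac{dz}z\Big[\frac{N_c}2\frac{(1+z)T(X,x)-(1+z^2)T(X,X)}{\zb}+\frac{1-2z}{2N_c}T(x-X,x)\Big].
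\]
This agrees with the evolution kernel of \cite{bmp}, whose remaining term $\frac32C_FT(x,x)$ belongs to the ultraviolet counterterm here. The term $-N_cT(x,x)$ is the boundary term at $z=1$ from the double pole in $\ub$.

The poles at $u=z$ and $u=\zb$ have residues independent of $\epsilon$. Thus $\cK^{(1)}$ receives three-parton terms only from zero gluon momentum. These follow from the gauge-invariance calculation with $p+A_{\rm parent}\to0$. The factor $z$ in Eq.~(\ref{K2}) is thereby replaced by $C_X/C_F$ for $q\to q$, by $C_A/(2C_F)$ for $q\to g$, and by $1/2$ for $g\to g$. The first replacement gives the finite term $-(\alpha_s/4\pi N_c)\,\zb\otimes S_f$, in agreement with \cite{stv}.

{\it Gluon Sivers function.} The other two replacements give, at $\lambda=0$,
\begin{equation}
s_g=\Big(1-\frac{\pi\alpha_sC_A}{24}\Big)S_g+\frac{\alpha_sC_A}{2\pi}\Big[\frac z2\otimes\sum_fS_f-z\zb\otimes S_T\Big].
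\end{equation}
This is the one-loop matching of the gluon Sivers function with an adjoint staple. Its logarithms are given by Eqs.~(\ref{main}), (\ref{K2}) and (\ref{K3}).

\section{Conclusion}

We have extended the one-loop calculation of $\rho_{LU}$ at small transverse separation from a dressed quark to any spin-1/2 target, with gauge links and all twist-three terms. This replaces the divergent moment of $F_{14}$ by a finite relation to $\overline{\rm MS}$ distributions, and fixes the large-$k$ tail of $F_{14}$ at order $\alpha_s$. At this order the Wigner distributions measure canonical OAM with calculable admixtures of helicity, kinetic OAM and a linearly polarized gluon term. The spin-orbit correlation $G_{11}$ can be obtained from the same amplitudes with a helicity matrix inserted, but we have not calculated it here.

\end{document}
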